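\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{addendum}[theorem]{Addendum}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}

\numberwithin{equation}{section}

\newcommand{\de}{{\delta}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\vp}{{\varphi}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\La}{{\Lambda}}
\newcommand{\Th}{{\Theta}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IG}{{\mathbb G}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

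\title[Elementary transformations and toric quotients]
{Elementary transformations and\\
quotients of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Oda's strong factorization conjecture, in every dimension, for
elementary transformations of a toric family of nodal curves along a smooth
divisor, or along a reduced divisor transverse to the discriminant. We also
show that Morelli's $\pi$-desingularization lemma, on which his proof of weak
factorization rests, does not extend from $\IG_m$ to tori of arbitrary
dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We construct strong factorizations for elementary transformations of toric
families of nodal curves. There is no restriction on the base, which can be
any smooth toric variety, or on the number of components of the fibres. We
also exhibit a torus action whose quotients cannot be desingularized
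simultaneously by a toric modification confined to the closure of the locus
responsible for their singularities.

All varieties are defined over an arbitrary field. A {\it strong
factorization} of an equivariant birational map $X \dashrightarrow X'$ of
smooth toric varieties is a toric variety obtained from each of $X$ and $X'$,
compatibly with the map, by finitely many blowings-up with smooth invariant
centres. Oda conjectured that one exists whenever the two fans have the same
support \cite{Oda}.

A {\it toric family of nodal curves} will mean a flat projective equivariant
morphism $X \to B$ of smooth toric varieties, with reduced fibres and generic
fibre $\IP^1$. Its {\it discriminant} is the locus in $B$ over which the fibre
is singular. The group $\IG_m$ acts along the fibres, so $X$ can be twisted by
the $\IG_m$-torsor associated to an invariant divisor $D$ of $B$. This gives a
second family $X^D \to B$ and an equivariant birational map
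$X \dashrightarrow X^D$, the {\it elementary transformation along} $D$ (see
\S2.2). For a $\IP^1$-bundle and a smooth $D$, it is the classical
transformation given by one blowing-up and one blowing-down.

\begin{theorem}[{\rm Strong factorization of elementary transformations}]
Let $X \to B$ be a toric family of nodal curves, and let $D$ be an invariant
divisor of $B$. Assume that:
\begin{enumerate}
\item Every component of $D$ has coefficient $\pm 1$.
\item A component of $D$ that lies in the discriminant meets no other
component of $D$.
\end{enumerate}
Then $X \dashrightarrow X^D$ has a strong factorization, in which all centres
have codimension $2$.
\end{theorem}

Arbitrary multiplicities can be allowed in $D$ if they are absent from the
discriminant.

\begin{addendum}
The conclusion of Theorem 1.1 holds also for every effective $D$ with no
component in the discriminant, provided that the fibre over the generic point
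of each component of the discriminant has only two components.
\end{addendum}

\begin{example}
Let $B = \IA^d \times \IA^r$, with coordinates $(t,z)$. Let $X$ be a toric
small resolution, projective over $B$, of the hypersurface
$$
x_1 y_1\ =\ t_1^{b_1}\cdots t_d^{b_d}\, x_0 y_0
$$
in $\IP^1 \times \IP^1 \times B$. Multiplying $x_1/x_0$ and dividing $y_1/y_0$
by $z_1^{\pm 1}\cdots z_r^{\pm 1}$ defines a birational map
$X \dashrightarrow X$. By Theorem 1.1, it has a strong factorization, for all
$d$, $r$ and $b_1,\ldots,b_d$.
\end{example}

De Concini and Procesi showed that either of two smooth toric varieties with
the same support is dominated by an iterated blowing-up of the other
\cite{DP}. This follows also from the desingularization algorithm of Bierstone
and Milman \cite[Thm.\,5.3]{BM}, which subdivides a regular fan until a given
linear function no longer changes sign on any cone. These algorithms introduce
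auxiliary walls, however, and a strong factorization has to produce the same
walls from both sides. Factorization by blowings-up and blowings-down in
arbitrary order is due to W{\l}odarczyk \cite{Wl} and Morelli \cite{Mo}; see
also \cite{AMR}. Karu proved strong factorization locally along a valuation
\cite{Ka}, and Da Silva and Karu proposed a global algorithm \cite{DK}.
Adiprasito and Pak proved the version of the conjecture in which weighted
blowings-up are allowed \cite{AP}.

Tschinkel and Zhang have recently proved Oda's conjecture in dimension $3$
\cite{TZ}. They reduce to the case that a fixed lattice vector has coordinates
$0, \pm 1$ in every cone, and then project along this vector. Families of
nodal curves are the basic examples of this last situation in higher
dimension. {\it We do not prove Oda's conjecture in any dimension greater
than $3$.} Even for elementary transformations, our method does not reach a
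divisor $D$ with a multiple component when the family is arbitrary.

The proof of Theorem 1.1 does not keep the two varieties fibred over a common
base. We regard the graph of the transformation as a space of configurations
of points on the fibres of $X \to B$. This space has a smooth model, symmetric
in the points, that can be built by adding them one at a time. The two
sequences of blowings-up add the points in opposite orders.

\smallskip
Our second result concerns Morelli's method. He realizes a birational map by
the quotients of a single $\IG_m$-action, and modifies the total space so that
all the quotients become smooth. It is natural to try to compare several
models at once by using a torus of higher dimension.

Let $T$ be a subtorus of the torus of a simplicial toric variety $W$. We say
that $W$ {\it has smooth $T$-quotients} if $U/T$ is smooth, for every toric
affine open subset $U$ on which $T$ acts with finite stabilizers. For
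$T = \IG_m$, Morelli's {\it $\pi$-desingularization lemma} \cite{Mo, AMR}
provides a toric modification with smooth $T$-quotients that does not change
the charts where this already holds. (The lemma assumes that the cones of $W$
have strictly convex images in the quotient lattice; so do those of the
following example.)

\begin{theorem}[{\rm Failure of $\pi$-desingularization in higher rank}]
Let
$$
W\ =\ \IA^4 \times (\IA^4\setminus\{0\})^2\ , \qquad
Z\ =\ \{0\} \times (\IA^4\setminus\{0\})^2\ .
$$
There is a subtorus $T \cong \IG_m^8$ of the torus of $W$ such that:
\begin{enumerate}
\item Every finite stabilizer of $T$ on $W \setminus Z$ is trivial. Every
finite stabilizer on $Z$ is $\mu_2$, acting by scalars on the normal space.
\item If $W' \to W$ is a proper birational toric morphism that is an
isomorphism over $W \setminus Z$, and $W'$ is simplicial, then $W'$ does not
have smooth $T$-quotients.
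\end{enumerate}
\end{theorem}

The only singular quotient of a chart of $W$ with finite stabilizers is thus
$\IA^4/\mu_2$, which a single blowing-up resolves. The obstruction to
resolving it on $W$ is the degree of a map of $8$-spheres, associated to the
root lattice $D_4$.

We prove Theorem 1.1 and Addendum 1.2 in Section 4, after two preparatory
sections. Section 5 contains the proof of Theorem 1.4 and can be read
independently.

\section{Regular fans and families of curves}
\subsection{Regular fans}
We use the terminology of \cite[\S\S2.2,\,4]{BM}. The {\it vertices} of a cone
are the primitive generators of its rays. A fan is {\it regular} if the
vertices of each cone are part of a basis of the lattice. By an {\it edge}
$\{u,v\}$ we mean a $2$-dimensional cone with vertices $u,v$.

Let $\Ga$ be a regular fan, with support $|\Ga|$. For each vertex $v$, let
$\de_v$ denote the function on $|\Ga|$ that is linear on each cone, equals $1$
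at $v$, and vanishes at the other vertices. The {\it coordinates} of a cone
are the restrictions of the $\de_v$, where $v$ is a vertex of the cone.

The star-subdivision of an edge $\{u,v\}$ introduces the vertex $u+v$ and cuts
each cone containing the edge along $\de_u = \de_v$. It corresponds to a
blowing-up with smooth invariant centre of codimension $2$, and we call the
edge its {\it centre}. Star-subdivisions of two edges that lie in no common
cone commute. An {\it edge refinement} of $\Ga$ is a fan obtained by finitely
many star-subdivisions of edges.

\subsection{Families of curves}
Let $\Phi$ be a regular fan in a lattice $N$, with toric variety $B$. We write
$y$ for the last coordinate of $N_\IR \oplus \IR$, put $e = (0,1)$, and regard
functions on $|\Phi|$ as functions on $|\Phi| \times \IR$.

Let $U = a_1 \cdots a_m$ be a word whose letters are vertices of $\Phi$,
repetitions being allowed. Put
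$$
p_0 := 0\ , \qquad p_j := \de_{a_1} + \cdots + \de_{a_j}\ .
$$
We call $p_m$ the {\it content} of $U$. Let $s$ be an integral linear
combination of the $\de_v$. The graphs of the functions $s + p_j$ divide
$|\Phi| \times \IR$ into {\it strips}
$$
y - s \leq 0\ , \qquad p_{j-1} \leq y - s \leq p_j \quad (1 \leq j \leq m)\ ,
\qquad y - s \geq p_m\ .
$$
The parts of the strips over the cones $\beta \in \Phi$, together with their
faces, form a regular fan $\Sig(s,U)$. If $a_j$ is a vertex of $\beta$, then
the $j$'th bounded strip over $\beta$ has coordinates
\begin{equation} \label{strip}
y - s - p_{j-1}\ , \quad p_j - (y - s)\ , \quad
\de_v \ \ (v \in \beta,\ v \neq a_j)\ ;
\end{equation}
otherwise it reduces to a graph. The two outer strips have coordinates $\de_v$
($v \in \beta$), together with $s - y$ or $y - s - p_m$.

For any vertex $z$ of $\Phi$, there is a unique edge joining $e$ to a vertex
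over $z$, and likewise for $-e$. Their star-subdivisions are, respectively,
\begin{equation} \label{ends}
\Sig(s,U) \rightsquigarrow \Sig(s,Uz)\ , \qquad
\Sig(s+\de_z,U) \rightsquigarrow \Sig(s,zU)\ .
\end{equation}

\begin{lemma}
The fan of a toric family of nodal curves $X \to B$ is of the form
$\Sig(s,U)$.
\end{lemma}

\begin{proof}
We can take the map of lattices to be the projection $N \oplus \IZ \to N$. By
properness, the support of the fan is $|\Phi| \times \IR$. Since the morphism
is flat with reduced fibres, each cone maps onto a cone, and each vertex maps
to a vertex or to $0$ \cite[\S\S4,\,5]{AK}. By regularity, the vertices over a
given $v$ are the $(v,i)$, for $i$ in an interval of integers.

Let $\beta \in \Phi$. A cone of dimension $\dim \beta + 1$ that maps onto
$\beta$ either has a vertex $\pm e$, or contains exactly one vertical edge
$\{(v,i),(v,i+1)\}$. In the latter case, it lies between two graphs that
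differ by $\de_v$. As we pass from the lowest graph to the highest, each
vertical edge over a vertex of $\beta$ therefore occurs once. A relatively
ample divisor gives a piecewise linear function whose derivative along $e$
increases strictly from each of these cones to the next. Order all vertical
edges by this derivative, breaking ties arbitrarily, and let $U$ be the word
formed by their images.
\end{proof}

The components of the discriminant are the divisors $D_v$ corresponding to the
letters $v$ of $U$. If $D = \sum d_v D_v$, put $d = \sum d_v \de_v$. Then
$X^D$ is, by definition, the toric variety of $\Sig(s+d,U)$, and
$X \dashrightarrow X^D$ is the identity on the torus. We have to find a common
edge refinement of $\Sig(s,U)$ and $\Sig(s+d,U)$.

\section{Subdivision of a star by graphs}
Let $x$ be a vertex of a regular fan $\Ga$, and write $t = \de_x$. The
{\it link} $\La$ of $x$ is the set of cones $\tau \not\ni x$ such that
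$\tau + \IR_{\geq 0}\, x \in \Ga$. A function on $|\La|$ extends to the cones
containing $x$, as a function constant in the direction of $x$. The following
is a smooth form of the technique of subdividing towards an anchor used in
\cite{AP}.

\begin{lemma} \label{star}
Let $\vp_1,\ldots,\vp_q$ be nonnegative functions on $|\La|$, linear on each
cone. Assume that, on each $\tau \in \La$, the functions
$0,\vp_1,\ldots,\vp_q$ are totally ordered, and that consecutive distinct
functions differ by a coordinate of $\tau$. Cut every cone
$\tau + \IR_{\geq 0}\, x$ along the graphs $t = \vp_l$. Then:
\begin{enumerate}
\item The result is an edge refinement of $\Ga$. The centres are the edges
$\{x, v+hx\}$, where $v$ is a vertex of $\La$ and
$0 \leq h < \max_l \vp_l(v)$. In each cone, the cuts are made in increasing
order.
\item In a piece $\vp \leq t \leq \vp + \de_v$ between consecutive graphs, the
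coordinates are $t - \vp$, $\vp + \de_v - t$, and the coordinates of $\tau$
other than $\de_v$. In the last piece, they are $t - \max_l \vp_l$ and the
coordinates of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi_0 = 0$, and let $\psi_1 \leq \cdots \leq \psi_q$ be the pointwise
increasing rearrangement of $\vp_1,\ldots,\vp_q$. On each cone of $\La$, the
$\psi_l$ are linear, and $\psi_l - \psi_{l-1}$ is zero or a coordinate.
Therefore
$$
\psi_l - \psi_{l-1}\ =\ \sum_{v \in V_l} \de_v\ ,
$$
where no two elements of $V_l$ lie in a common cone of $\La$.

Suppose that the cuts along $\psi_1,\ldots,\psi_{l-1}$ have been made. The
piece of $\tau + \IR_{\geq 0}\, x$ containing $x$ then has vertices $x$ and
$v + \psi_{l-1}(v)x$, $v \in \tau$, with coordinates $t - \psi_{l-1}$ and
$\de_v$. So the star-subdivisions of the edges $\{x, v + \psi_{l-1}(v)x\}$,
$v \in V_l$, make exactly the cut along $\psi_l$. Both assertions follow.
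\end{proof}

\section{Proof of the factorization theorem}
\subsection{Transverse case}
Assume that
$$
d\ =\ \ep_1 t_1 + \cdots + \ep_r t_r\ , \qquad
\ep_i = \pm 1\ , \quad t_i = \de_{z_i}\ ,
$$
where $z_1,\ldots,z_r$ are distinct vertices of $\Phi$ that do not occur in
$U$. Then $x_i := (z_i, s(z_i))$ is the only vertex of $\Sig(s,U)$ over $z_i$.
Put
$$
y_0 := y - s\ , \qquad y_i := y_{i-1} - \ep_i t_i \quad (1 \leq i \leq r)\ .
$$
The fan $\Sig(s,U)$ records the position of $y_0$ among $p_0,\ldots,p_m$, and
$\Sig(s+d,U)$ records that of $y_r$. Our common refinement will record the
positions of all the $y_i$. It will also compare the heights of any two of
them within strips that have the same letter. (For a single strip, this is the
subdivision by the orderings of a set of points, familiar from the moduli of
pointed chains \cite{LM}.)

To make this precise, define
\begin{gather*}
c_{ij} := \min\big\{\max\{y_i - p_{j-1},\, 0\},\ \de_{a_j}\big\}
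\quad (1 \leq j \leq m)\ ,\\
c_i^- := \max\{-y_i,\, 0\}\ , \qquad c_i^+ := \max\{y_i - p_m,\, 0\}\ .
\end{gather*}

\begin{definition}
Let $0 \leq k \leq r$. The {\it lists of stage} $k$ are the sets of functions
\begin{align*}
\cL_a &:= \{0, \de_a\} \cup \{c_{ij}:\ i \leq k,\ a_j = a\}\ ,
\quad a \mbox{ a letter of } U\ ,\\
\cL_\pm &:= \{0\} \cup \{c_i^\pm:\ i \leq k\}\ .
\end{align*}
Let $\cP_k$ be the partition of $|\Phi| \times \IR$ according to the following
data of a point: the smallest cone of $\Phi$ containing its projection, the
signs of all $y_i - p_j$ with $i \leq k$, and the signs of all differences of
two members of the same list of stage $k$. If a list is totally ordered on a
cone, its {\it gaps} on that cone are the differences of consecutive distinct
members.
\end{definition}

\begin{proposition} \label{trans}
For each $k = 0,\ldots,r$, the parts of $\cP_k$ are the relative interiors of
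the cones of a regular fan $\Ga_k$, and:
\begin{enumerate}
\item $\Ga_0 = \Sig(s,U)$. If $k > 0$, then $\Ga_k$ is an edge refinement of
$\Ga_{k-1}$, with all centres containing $x_k$.
\item For $l > k$, $t_l$ is the function $\de_{x_l}$ of the fan $\Ga_k$.
\item On each cone of $\Ga_k$, every list of stage $k$ is a totally ordered
set of linear functions. The gaps of all the lists, together with the nonzero
$t_l$, $l > k$, are pairwise distinct coordinates of the cone.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (3) passes from a cone to its faces. The case $k=0$ therefore follows
from (\ref{strip}) and the description of the outer strips.

Assume the proposition for $k-1$. We take $\ep_k = 1$; the other case is the
same, with up and down interchanged. Write $x = x_k$ and $t = t_k$, so that
$t = \de_x$ in $\Ga_{k-1}$. On a cone that does not contain $x$, we have
$y_k = y_{k-1}$, and neither the partition nor the lists change.

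Using the lists of stage $k-1$, consider the functions
\begin{equation} \label{levels}
-c \ \ (c \in \cL_-)\ , \quad
p_{j-1} + c \ \ (c \in \cL_{a_j},\ 1 \leq j \leq m)\ , \quad
p_m + c \ \ (c \in \cL_+)\ .
\end{equation}
We call them {\it levels}. On each cone of $\Ga_{k-1}$, the levels are linear
and totally ordered, consecutive distinct levels differ by a gap, and
$y_{k-1}$ coincides with one of them. All levels vanish at $x$; so, on the
cones containing $x$, they are constant in the direction of $x$. By (3), the
functions
$$
\vp_\lambda\ :=\ \max\{y_{k-1} - \lambda,\ 0\}\ , \quad
\lambda \mbox{ a level}\ ,
$$
satisfy the hypotheses of Lemma \ref{star}. Let $\Ga_k$ be the resulting edge
refinement.

Since $y_k = y_{k-1} - t$, the fan $\Ga_k$ subdivides $\Ga_{k-1}$ according to
the signs of the functions $y_k - \lambda$. These signs specify the position
of $y_k$ among the $p_j$. If $y_k$ lies strictly inside a strip, they also
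specify the position of the corresponding function $c_{kj}$ or $c_k^\pm$ in
its list. Every other new member of a list then equals $0$ or the relevant
$\de_a$. Conversely, these positions determine the signs. So $\Ga_k$ induces
the partition $\cP_k$.

Each new vertex has the form $v + hx$, where $\de_v$ is a gap on some cone of
$\Ga_{k-1}$. By (2) and (3) for $k-1$, the functions $t_l$, $l > k$, vanish at
both $v$ and $x$. This proves (2) for $k$.

For (3), consider first a piece $\lambda \leq y_k \leq \lambda'$ between
consecutive levels. Then $g = \lambda' - \lambda$ is a gap of one list, and the
new member of that list divides it into the two gaps $\lambda' - y_k$ and
$y_k - \lambda$. By Lemma \ref{star}(2), these are exactly the two coordinates
that replace $g$. The other gaps and the $t_l$, $l > k$, are distinct from
$g$, so they remain coordinates. In the last piece, $y_k$ lies below all
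levels. There $c_k^-$ is a new largest member of $\cL_-$, and the new gap is
the coordinate $t - \max \vp_\lambda$ that replaces $t$.
\end{proof}

Now apply Proposition \ref{trans} starting from $\Sig(s+d,U)$, with the
function $-d$ and with the $z_i$ taken in the opposite order. This produces
the same functions $y_i$, in the order $y_r,\ldots,y_0$. The partition $\cP_r$
does not depend on their order. Hence {\it $\Ga_r$ is a common edge refinement
of $\Sig(s,U)$ and $\Sig(s+d,U)$}, and every centre contains a vertex over one
of the $z_i$.

\subsection{Commutation of words}
We need a version of the preceding result that can be applied between two
graphs.

\begin{lemma} \label{commute}
Let $V = z_1 \cdots z_r$, where the $z_i$ are distinct and do not occur in
$U$. Then $\Sig(s,UV)$ and $\Sig(s,VU)$ have a common edge refinement. If
$V = z$ is a single letter, we can arrange that every centre contains a vertex
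over $z$ and has its relative interior in the open band
$$
s\ <\ y\ <\ s + p_m + \de_z\ .
$$
\end{lemma}

\begin{proof}
We use \S4.1 with all $\ep_i = 1$, so that $y_0 \geq \cdots \geq y_r$. On a
cone of $\Ga_{k-1}$ containing $e$, the level immediately below $y_{k-1}$ is
$p_m$, and the gap $y_{k-1} - p_m$ is the coordinate $\de_e$. At step $k$, the
edge $\{x_k,e\}$ is therefore subdivided before any other centre that lies in
a cone with it. We can move it to the beginning of step $k$.

Once $\{x_l,e\}$ has been subdivided, no cone contains both $x_l$ and $e$. So
the remaining subdivisions of step $l$ commute with those of the edges
$\{x_k,e\}$, $k > l$. The whole sequence can thus begin with
$\{x_1,e\},\ldots,\{x_r,e\}$. By (\ref{ends}), $\Ga_r$ is an edge refinement
of $\Sig(s,UV)$. Starting from $\Sig(s+d,U)$ and using $-e$, we see in the same
way that $\Ga_r$ is an edge refinement of $\Sig(s,VU)$.

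Let $r = 1$ and $x = x_1$. Each centre after $\{x,e\}$ is an edge
$\{x, v+hx\}$, where $v$ is a vertex of $\Sig(s,U)$ with
$\vp_\lambda(v) > h$ for some level $\lambda$. Since $\vp_\lambda(e) \leq 1$,
we have $v \neq e$, so that $y_0(v) \leq p_m(v)$. Since every level is at
least $\min\{0,y_0\}$, we have $y_0(v) > 0$. Moreover, $y_0(x) = p_m(x) = 0$
and $\de_z(x) = 1$. Hence $0 < y_0 < p_m + \de_z$ on the relative interior of
the centre. The other sequence is symmetric.
\end{proof}

\begin{proof}[Proof of Addendum 1.2]
By hypothesis, the letters of $U$ are distinct. Choose a word $U'$ with
content $d$; it has no letter in common with $U$. By (\ref{ends}),
$\Sig(s,UU')$ is an edge refinement of $\Sig(s,U)$, and $\Sig(s,U'U)$ is an
edge refinement of $\Sig(s+d,U)$. Apply Lemma \ref{commute}, with $(U',U)$ in
place of $(U,V)$.
\end{proof}

\begin{proposition} \label{prime}
Let $z$ be any vertex of $\Phi$. Then $\Sig(s,U)$ and $\Sig(s \pm \de_z,U)$
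have a common edge refinement, in which every centre contains a vertex over
$z$.
\end{proposition}

\begin{proof}
After interchanging the two fans if necessary, we can take the sign to be $+$.
By (\ref{ends}), it is enough to treat $\Sig(s,Uz)$ and $\Sig(s,zU)$. Write
$U = U_0 z U_1 z \cdots z U_q$, where $z$ occurs in no $U_k$. Then
$$
Uz\ =\ (U_0 z) \cdots (U_q z)\ , \qquad zU\ =\ (z U_0) \cdots (z U_q)\ .
$$
Let $s_k$ be $s$ plus the content of the first $k$ blocks, which is the same
in the two words. On the band $s_k \leq y \leq s_{k+1}$, the two fans coincide
with $\Sig(s_k, U_k z)$ and $\Sig(s_k, z U_k)$. Apply Lemma \ref{commute} to
each band. The relative interior of each centre lies in the open band. So only
cones of that band are subdivided, and the two graphs bounding it are
unchanged. The sequences for the different bands can therefore be performed
one after another.
\end{proof}

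\subsection{General case}
\begin{proof}[Proof of Theorem 1.1]
Write $d = d' + \sum_{z \in A} \pm \de_z$, where $A$ consists of letters of
$U$, and $d'$ involves no letter of $U$. By hypothesis (2), a cone of $\Phi$
that contains some $z \in A$ contains no other vertex at which $d \neq 0$.
Over such a cone, $\Sig(s+d,U)$ coincides with $\Sig(s \pm \de_z,U)$. Over
every other cone, it coincides with $\Sig(s+d',U)$.

Proposition \ref{prime} for $z$ changes the fans only over cones containing
$z$. The construction of \S4.1 for $d'$ changes them only over cones
containing a vertex at which $d' \neq 0$. These sets of cones of $\Phi$ are
pairwise disjoint. Performing all the sequences in succession, we obtain a
common edge refinement of $\Sig(s,U)$ and $\Sig(s+d,U)$.
\end{proof}

\begin{remark}
If $d = 2\de_z$, the functions $y_0$, $y_0 - \de_z$ and $y_0 - 2\de_z$ are
linearly dependent. After the first step, $\de_z$ is in general no longer a
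coordinate, so Lemma \ref{star} cannot be applied a second time. This is the
reason for hypothesis (1) of Theorem 1.1.
\end{remark}

\section{Quotients by a torus of higher dimension}
\subsection{Combinatorial statement}
Let $\pi: N^+ \to N$ be a surjective map of lattices, and let $T$ be the
subtorus corresponding to $\ker \pi$. Let $\Th$ be a simplicial fan in $N^+$.
A cone $\tau \in \Th$ is {\it independent} if $\pi$ is injective on its span.
This means that $T$ acts on the chart $U_\tau$ with finite stabilizers; in
this case, $U_\tau/T = U_{\pi(\tau)}$. So the toric variety of $\Th$ has
smooth $T$-quotients if and only if $\pi(\tau)$ is regular for every
independent $\tau$. Following Morelli, we then call $\Th$
{\it $\pi$-nonsingular}.

We give $\IR^4$ its standard inner product and basis $e_1,\ldots,e_4$. Let
$$
N\ :=\ \{w \in \IZ^4:\ w_1 + w_2 + w_3 + w_4 \mbox{ is even}\}
$$
be the root lattice $D_4$. Its twelve positive roots generate $N$, and they
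fall into three orthogonal frames,
\begin{gather*}
F_1 = \{e_1 \pm e_2,\ e_3 \pm e_4\}\ , \qquad
F_2 = \{e_1 \pm e_3,\ e_2 \pm e_4\}\ ,\\
F_3 = \{e_1 \pm e_4,\ e_2 \pm e_3\}\ .
\end{gather*}
Let $\pi: \IZ^{12} \to N$ send the standard basis to these roots. Each root
has positive inner product with $(4,3,2,1)$. So the positive orthant has
strictly convex image, and $\pi$ vanishes at no nonzero point of it. We
identify the faces of the orthant with sets of roots.

Let $\Th$ be the fan of faces that contain neither $F_2$ nor $F_3$. Let
$\Th_0 \subset \Th$ be the fan of faces that contain no $F_i$. Their toric
varieties are the varieties $W$ and $W \setminus Z$ of Theorem 1.4.

\begin{lemma} \label{frames}
A linearly independent set of positive roots is part of a basis of $N$, unless
it is one of the $F_i$. Each $F_i$ generates a sublattice of index $2$.
\end{lemma}

\begin{proof}
Regard the root $e_j \pm e_k$ as a link between $j$ and $k$ in a graph on
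$\{1,2,3,4\}$. For four independent roots, each connected component of the
graph has as many links as nodes. Removing leaves reduces its determinant to
that of a cycle, which is $\pm 2$ when it is nonzero. Since $N$ has index $2$
in $\IZ^4$, the four roots form a basis of $N$ if the graph is connected.
Otherwise, the graph consists of two double links, the set is some $F_i$, and
the index is $2$.

A smaller independent set extends to an independent triple, and then to four
independent roots. If the triple lies in a frame, we can take the fourth root
from another frame, because no root of one frame is orthogonal to a root of
another.
\end{proof}

Half the sum of the elements of $F_1$ is $e_1 + e_3 \in N$. Together with
Lemma \ref{frames}, this proves Theorem 1.4(1). It also shows why blowing up
$Z$ does not help: the new ray projects onto the root $e_1 + e_3$, and can
complete the frame $F_2$. The following is a restatement of Theorem 1.4(2).

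\begin{theorem} \label{nopi}
No simplicial subdivision of $\Th$ that contains $\Th_0$ as a subfan is
$\pi$-nonsingular.
\end{theorem}

\subsection{Unimodular sets and quadratic forms}
Call a finite set $S \subset N \setminus \{0\}$ {\it unimodular} if any four
linearly independent elements of $S$ form a basis of $N$. We use Voronoi's
correspondence between lattice vectors and quadratic forms of rank one
\cite{Vo}. The next lemma is a classical fact about $D_4$ (cf.\ \cite{ER}); we
include a proof.

\begin{lemma} \label{tight}
There is no unimodular set $S \subset N \setminus \{0\}$ admitting real
numbers $c_w > 0$ such that
\begin{equation} \label{identity}
|\xi|^2\ =\ \sum_{w \in S} c_w \langle w, \xi \rangle^2\ , \quad
\mbox{for all } \xi \in \IR^4\ .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that (\ref{identity}) holds. Then $S$ spans $\IR^4$. The lattice dual
to $N$ is
$$
M\ =\ \IZ^4 \cup
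\big(\IZ^4 + (\tfrac12,\tfrac12,\tfrac12,\tfrac12)\big)\ .
$$
Fix $\xi = e_j \pm e_k$, $j \neq k$. For $w \in S$, let $\ep_w \in \{0,1\}$ be
the parity of $\langle w,\xi \rangle$. The inequalities
$$
\frac{\langle w,\xi \rangle - \ep_w}{2}\ \leq\ \langle w,\eta \rangle\ \leq\
\frac{\langle w,\xi \rangle + \ep_w}{2}\ , \quad w \in S\ ,
$$
have integer bounds, and define a compact polytope containing $\xi/2$. Let
$\eta$ be a vertex of it. Four independent elements of $S$ take integer values
at $\eta$, so $\eta \in M$ by unimodularity.

Put $\xi' = \xi - 2\eta$. Then $\xi'$ is an integer vector with exactly two
odd coordinates, so that $|\xi'|^2 \geq 2 = |\xi|^2$. On the other hand,
$$
|\langle w,\xi' \rangle|\ \leq\ \ep_w\ \leq\ |\langle w,\xi \rangle|\ , \quad
w \in S\ .
$$
By (\ref{identity}), these must all be equalities. In particular,
$|\langle w,\xi \rangle| \leq 1$. Letting $\xi$ vary, we get
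$|w_j| + |w_k| \leq 1$ for all $j \neq k$. The only such element of $N$ is
$0$; a contradiction.
\end{proof}

\subsection{The obstruction}
\begin{proof}[Proof of Theorem \ref{nopi}]
Let $E$ be the $9$-dimensional space of real symmetric $4 \times 4$ matrices of
trace zero, with inner product $\operatorname{tr}(AA')$. For a column vector
$w$, put
$$
q(w)\ :=\ w w^{\mathsf T} - \tfrac14 |w|^2 I\ \in\ E\ .
$$
Then
$$
\operatorname{tr}\big(q(w) q(w')\big)\ =\
\langle w,w' \rangle^2 - \tfrac14 |w|^2 |w'|^2\ .
$$
For positive roots, this equals $3$ if $w = w'$, equals $-1$ for distinct
roots of the same frame, and equals $0$ for roots of different frames. So the
$q(w)$, $w \in F_i$, are the vertices of a regular tetrahedron centred at $0$
in a $3$-dimensional subspace $E_i$, and $E = E_1 \oplus E_2 \oplus E_3$.

Let $\Th'$ be a simplicial subdivision of $\Th$ containing $\Th_0$. For each
vertex $v$ of $\Th'$, let $w_v$ be the primitive vector of $N$ on the ray
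through $\pi(v)$. Define a continuous map
$$
Q:\ |\Th| \to E\ ,
$$
linear on each cone of $\Th'$, by $Q(v) = q(w_v)$.

The fan $\Th_0$ is the product of the boundaries of three $4$-dimensional
orthants, and $Q$ maps the $i$'th factor homeomorphically onto $E_i$. So $Q$
restricts to a homeomorphism
$|\Th_0| \setminus \{0\} \to E \setminus \{0\}$. The space
$|\Th| \setminus \{0\}$ is contractible, because it is star-shaped about any
vertex belonging to $F_1$. If $Q$ had no zero on it, this homeomorphism would
be null-homotopic. This is impossible, since $E \setminus \{0\}$ is homotopy
equivalent to $S^8$.

There are therefore a nonzero cone $\sigma \in \Th'$ and numbers $c_v > 0$,
indexed by its vertices, such that $\sum c_v q(w_v) = 0$. In other words,
$\sum c_v w_v w_v^{\mathsf T}$ is a scalar matrix. Its trace is positive, so
after rescaling we obtain (\ref{identity}) for $S = \{w_v:\ v \in \sigma\}$.

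By Lemma \ref{tight}, $S$ contains four independent vectors that do not form a
basis of $N$. Since $\sigma$ is simplicial, the corresponding vertices span an
independent face of $\sigma$, and the image of this face is not regular.
\end{proof}

\begin{remark}
The condition on $\Th_0$ cannot be omitted. Choose a regular fan $\Pi$ in $N$
such that the image of every cone of $\Th$ is a union of cones of $\Pi$.
Intersect the cones of $\Th$ with the inverse images of those of $\Pi$, and
triangulate without adding rays. Every ray then maps onto a ray of $\Pi$, so
the result is $\pi$-nonsingular. Theorem \ref{nopi} shows that any such
construction has to alter charts whose quotients were already smooth.
\end{remark}

\begin{questions}
(1) Does Theorem 1.1 hold for every invariant divisor $D$? The first case not
covered is twice a prime divisor outside the discriminant.

(2) Taking products with a torus extends Theorem 1.4 to quotients of every
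dimension $\geq 4$. Does $\pi$-desingularization hold for all tori when the
quotients have dimension at most $3$? What is the smallest dimension of a
torus for which it fails?
\end{questions}

\end{document}
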